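\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}

\begin{document}

\title[Maximal inequalities and Fourier decay]{A direct proof that Schr\"odinger maximal inequalities are equivalent to Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Harris's theorem that Schr\"odinger maximal inequalities with respect to fractal measures are equivalent to $L^2$ Fourier decay over the paraboloid.

Harris tilts the time axis by Galilean transformations, converts the resulting oblique projections into orthogonal ones, and applies a Fourier form of Marstrand's projection theorem. Here neither the conversion nor the projection theorem is used. The energy of an oblique projection is read off from its Fourier transform and averaged by a substitution in one variable. The global, local and weak type statements are obtained together.
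\end{abstract}
\maketitle

\section{Introduction}

Write $\mathcal{M}(E)$ for the finite positive Borel measures with compact support in $E$. For such a measure $\nu$ on $\mathbb{R}^d$ and for $\alpha>0$, put
\[ \widehat{\nu}(\zeta)=\int e^{-i\langle z,\zeta\rangle}\,d\nu(z),\qquad I_\alpha(\nu)=\int_{\mathbb{R}^d}|\widehat{\nu}(\zeta)|^2|\zeta|^{\alpha-d}\,d\zeta . \]
For Schwartz functions the unitary Fourier transform is used, $\|f\|_{H^s}=\|(1+|\xi|^2)^{s/2}\widehat f\|_2$, and
\[ e^{it\Delta}f(x)=(2\pi)^{-n/2}\int_{\mathbb{R}^n}e^{i(\langle x,\xi\rangle+t|\xi|^2)}\widehat f(\xi)\,d\xi . \]

Let $0<\alpha\le n+1$. Denote by $s_n(\alpha)$ the infimum of those $s$ for which
\begin{equation}\label{decay}
\int_{B_n(0,R)}\left|\widehat\nu\left(\xi,|\xi|^2/R\right)\right|^2d\xi\le C R^{2s}I_\alpha(\nu)
\end{equation}
holds uniformly in $R\ge1$ and $\nu\in\mathcal{M}(B_{n+1}(0,1))$. After the substitution $\xi\mapsto R\xi$, this says that $n-2s_n(\alpha)$ is the optimal $L^2$ decay rate $\beta(\alpha,\mathbb{P}^n)$ over the truncated paraboloid. Denote by $s_n^{\max}(\alpha)$ the infimum of those $s$ for which
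\begin{equation}\label{smax}
\int\sup_{0<t<1}|e^{it\Delta}f|\,d\mu\le C R^sI_\alpha(\mu)^{1/2}\|f\|_2
\end{equation}
holds uniformly in $R\ge 1$, $\mu\in\mathcal{M}(B_n(0,1))$ and Schwartz $f$ with $\supp\widehat f\subseteq B_n(0,R)$. Fixing the measure and the function and letting $R\to\infty$ shows that both exponents are nonnegative.

The purpose of this note is to give a simpler proof of the following result of Harris \cite[Theorem~1.1]{harris}.

\begin{theorem}\label{main}
For $n\ge1$ and $s\ge0$ there exists $K=K(n,s)$ such that the statements below are true for every $\alpha>0$. In them $\mu$ ranges over $\mathcal{M}(B_n(0,1))$, $\nu$ ranges over $\mathcal{M}(B_{n+1}(0,1))$, and $f,g$ are Schwartz functions on $\mathbb{R}^n$.
\begin{enumerate}[(i)]
\item\label{global} Suppose that for all $\mu$ and $g$,
\[ \int\sup_{0<t<1}|e^{it\Delta}g|\,d\mu\le A\,I_\alpha(\mu)^{1/2}\|g\|_{H^s}. \]
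Then for all $\nu$ and $f$,
\[ \int|e^{it\Delta}f(x)|\,d\nu(x,t)\le KA\,I_\alpha(\nu)^{1/2}\|f\|_{H^s}. \]
\item\label{local} Let $\lambda\ge1$. Suppose that for all $\mu$ and all $g$ with $\supp\widehat g\subseteq B_n(0,\lambda)$,
\[ \int\sup_{0<t<\lambda^{-1}}|e^{it\Delta}g|\,d\mu\le A\,I_\alpha(\mu)^{1/2}\lambda^s\|g\|_2 . \]
Then for all $\nu$ and all $f$ with $\supp\widehat f\subseteq B_n(0,\lambda)$,
\[ \int|e^{i\frac t\lambda\Delta}f(x)|\,d\nu(x,t)\le KA\,I_\alpha(\nu)^{1/2}\lambda^s\|f\|_2 . \]
\item\label{weak} Parts \eqref{global} and \eqref{local} remain true with $L^{1,\infty}(\mu)$ and $L^{1,\infty}(\nu)$ in place of $L^1(\mu)$ and $L^1(\nu)$.
\item\label{exponents} One has $s_n(\alpha)\le s_n^{\max}(\alpha)$ for $0<\alpha\le n+1$, with equality for $0<\alpha\le n$.
\end{enumerate}
\end{theorem}

The inequality $s_n^{\max}(\alpha)\le s_n(\alpha)$ in \eqref{exponents} was known before \cite{harris}. It comes from the Kolmogorov--Seliverstov--Plessner linearisation and Lee's time localisation lemma \cite{lee,lucarogers}. The substance of the theorem is the passage in the other direction, from measures on $\mathbb{R}^n$ to measures on $\mathbb{R}^{n+1}$.

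Galilean invariance allows a maximal inequality to be tested against the image of $\nu$ under any of the maps $(x,t)\mapsto x-2t\theta$. This use of the symmetry goes back to Luc\`a and Rogers \cite{lucarogers2}, and the idea of averaging over an open set of $\theta$ is Harris's. Both ideas are kept here. Most of the proof in \cite{harris} is spent on estimating the average. Each map is factored by a QR decomposition depending continuously on $\theta$, and the triangular factor is removed from the energy. The parameter $\theta$ is then transferred to the sphere by a diffeomorphism, and the resulting integral over hyperplanes is evaluated by Solmon's identity \cite{solmon}, which is the Fourier form of Marstrand's theorem.

All of these steps can be omitted. The image of $\nu$ has Fourier transform $\widehat\nu(\xi,-2\langle\theta,\xi\rangle)$, and for fixed $\xi$ this depends on just one coordinate of $\theta$. Integrating in that coordinate produces the factor $|\xi|^{-1}$ by which the weights in the $n$-dimensional and $(n+1)$-dimensional energies differ. The same calculation is familiar in kinetic theory, where it gives the gain of half a derivative in the $L^2$ velocity averaging lemma \cite{GLPS}; see \cite{BBGL} for the dual form, which is closest to the one used here.

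Section~\ref{mainsection} replaces the argument of \cite{harris} and quotes no results. It proves \eqref{global}--\eqref{weak} for all $\alpha>0$ with $K=C_{n,s}10^{\alpha/2}$. This is all that is needed for $\alpha\le n+1$, the range in which the exponents are defined. The two remaining sections are included so that every assertion of the theorem is proved. Section~\ref{largesection} serves only to keep $K$ bounded as $\alpha\to\infty$, and uses a classical Green function. This issue is not discussed in \cite{harris}, where the hypothesis is applied on an enlarged ball, a step whose cost also grows with $\alpha$. Section~\ref{exponentsection} deduces \eqref{exponents} and includes a proof of the known inequality. The analogue for the wave equation in \cite{harris} is not considered.

\section{Proof for \texorpdfstring{$\alpha\le 3(n+1)$}{bounded alpha}}\label{mainsection}

Parts \eqref{global}--\eqref{weak} will be treated together. For \eqref{global}, let $\lambda=1$ and let $X$ be the Schwartz class with $\|g\|=\|g\|_{H^s}$. For \eqref{local}, let $X$ consist of the Schwartz functions with $\supp\widehat g\subseteq B_n(0,\lambda)$, and let $\|g\|=\lambda^s\|g\|_2$. Write
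\[ U_t=e^{i\frac t\lambda\Delta},\qquad Mg=\sup_{0<t<1}|U_tg|. \]
Take $\Phi(r)=r$ for the strong type statements and $\Phi=\chi_{(1,\infty)}$ for the weak type ones; in the second case the other level sets are recovered by multiplying the function by a constant. The hypothesis is then
\begin{equation}\label{hyp}
\int\Phi(Mg)\,d\mu\le A\,I_\alpha(\mu)^{1/2}\|g\|\qquad\forall \mu\in\mathcal{M}(B_n(0,1))\quad\forall g\in X,
\end{equation}
and the conclusion is
\begin{equation}\label{goal}
\int\Phi(|U_tf(x)|)\,d\nu\le KA\,I_\alpha(\nu)^{1/2}\|f\|\qquad\forall \nu\in\mathcal{M}(B_{n+1}(0,1))\quad\forall f\in X.
\end{equation}
Only the fact that $\Phi$ is nonnegative and nondecreasing will be used. In this section and the next, implicit constants depend on $n$ and $s$ alone.

\begin{proof}[Proof of \eqref{goal} with $K\lesssim10^{\alpha/2}$]
In case \eqref{global} put $\xi_0=0$. In case \eqref{local} it may be assumed that $\supp\widehat f\subseteq B_n(\lambda\xi_0,\lambda/20)$ for some $|\xi_0|\le1$. Indeed, a smooth partition of unity splits $f$ into $J\lesssim1$ such pieces $f_j$ with $\|f_j\|\le\|f\|$, and $\Phi(|U_tf|)\le\sum_j\Phi(|U_t(Jf_j)|)$.

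For $\theta$ in the ball $D=B_n(-\xi_0,1/20)\subseteq B_n(0,2)$, define $g_\theta$ and $\Pi_\theta$ by
\[ \widehat{g_\theta}\big(10(\xi+\lambda\theta)\big)=10^{-n}e^{-i|\xi|^2/\lambda}\widehat f(\xi),\qquad \Pi_\theta(x,t)=\frac{x-2(t+1)\theta}{10}. \]
By the choice of $D$, one has $g_\theta\in X$ and $\|g_\theta\|\lesssim\|f\|$. Also $\Pi_\theta$ maps $B_{n+1}(0,1)$ into $B_n(0,9/10)$, so the pushforward $\mu_\theta=\Pi_{\theta\sharp}\nu$ belongs to $\mathcal{M}(B_n(0,1))$. Expanding $|\xi+\lambda\theta|^2$ in the phase gives
\[ |U_tf(x)|=\left|U_{(t+1)/100}\,g_\theta(\Pi_\theta(x,t))\right|\le Mg_\theta(\Pi_\theta(x,t)),\qquad |t|<1. \]
Hence \eqref{hyp} yields, for every $\theta\in D$,
\begin{equation}\label{tested}
\int\Phi(|U_tf(x)|)\,d\nu\le\int\Phi(Mg_\theta)\,d\mu_\theta\lesssim A\,I_\alpha(\mu_\theta)^{1/2}\|f\|.
\end{equation}

It remains to choose $\theta$. From the definition, $|\widehat{\mu_\theta}(10\xi)|=|\widehat\nu(\xi,-2\langle\theta,\xi\rangle)|$. For fixed $\xi\ne0$, slice $D$ by hyperplanes orthogonal to $\xi$ and substitute $\tau=-2\langle\theta,\xi\rangle$. The slices have bounded measure, so
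\begin{align*}
\int_DI_\alpha(\mu_\theta)\,d\theta
&=10^\alpha\int_{\mathbb{R}^n}|\xi|^{\alpha-n}\int_D\left|\widehat\nu(\xi,-2\langle\theta,\xi\rangle)\right|^2d\theta\,d\xi\\
&\lesssim10^\alpha\int_{\mathbb{R}^n}|\xi|^{\alpha-n-1}\int_{|\tau|\le4|\xi|}|\widehat\nu(\xi,\tau)|^2\,d\tau\,d\xi\ \lesssim\ 10^\alpha I_\alpha(\nu),
\end{align*}
where the last step uses $|\xi|\le|(\xi,\tau)|\le5|\xi|$. Thus $I_\alpha(\mu_\theta)\lesssim10^\alpha I_\alpha(\nu)$ for some $\theta\in D$, and \eqref{tested} with this $\theta$ is \eqref{goal}.
\end{proof}

\section{Proof for \texorpdfstring{$\alpha>3(n+1)$}{large alpha}}\label{largesection}

In this range every measure of finite energy is dominated by translates of a single radial one, and no averaging is needed. Put $d=n+1$ and $m=(\alpha-d)/2>d$. Let $H$ be the Hilbert space of real functions in $H^m(\mathbb{R}^d)$ that vanish outside $B_d(0,1)$, with norm $I_\alpha(\cdot)^{1/2}$; densities are identified with measures. Boggio's formula, in the form proved for all real orders $m>1$ in \cite[Theorem~1.1]{AJS} (see also \cite{DG}), states the following. There is $\kappa=\kappa(m,d)>0$ such that the kernel
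\[ G(z,w)=\kappa\int_0^{(1-|z|^2)_+(1-|w|^2)_+}\frac{v^{m-1}\,dv}{(v+|z-w|^2)^{d/2}} \]
satisfies $Gh\in H$ and $\langle Gh,\varphi\rangle_H=\int h\varphi$ for all real $h\in C_c^\infty(B_d(0,1))$ and all $\varphi\in H$. (The usual expression results from $v\mapsto|z-w|^2v$.) Since $m>d/2$, evaluation at $z$ is represented by some $\varphi\in H$, and this choice of $\varphi$ shows that $\varphi=G(z,\cdot)$. So $G$ is the reproducing kernel of $H$.

\begin{proof}[Proof of \eqref{goal} with $K\lesssim1$]
Normalise $I_\alpha(\nu)=1$, so that $\nu$ is a unit vector of $H$. Let $\gamma^2=G(0,0)=\kappa/(m-d/2)$. Then
\begin{equation}\label{gaussian}
\nu(z)\le G(z,z)^{1/2}=\gamma(1-|z|^2)_+^{m-d/2}\le\gamma e^{-m|z|^2/2}.
\end{equation}
The unit vector $G(0,\cdot)/\gamma$ is radial and nonnegative. For $|w|\le m^{-1/2}$ it is at least $\gamma/8$, because $G(0,w)\ge\kappa(1-|w|^2)^m/m$. Shrinking it slightly gives a radial $\nu_0\in\mathcal{M}(B_d(0,1))$ with $I_\alpha(\nu_0)\le2$ and $\nu_0\ge\gamma/8$ on $B_d(0,m^{-1/2}/2)$. The image $\mu_0$ of $\nu_0$ under $(x,t)\mapsto x$ has $\widehat{\mu_0}(\xi)=\widehat{\nu_0}(\xi,0)$, so polar coordinates give
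\[ I_\alpha(\mu_0)=\frac{|S^{n-1}|}{|S^n|}I_\alpha(\nu_0)\lesssim1. \]

Write $u(x,t)=U_tf(x)$. Let $Q$ be a cube of diameter $m^{-1/2}/2$ with centre $z_0=(x_0,t_0)$. The functions $g_j=u(x_0+\cdot\,,t_0-j)$, $j=0,1$, lie in $X$ and have the same norm as $f$. Treating positive and negative times separately and using \eqref{hyp},
\[ \frac\gamma8\int_Q\Phi(|u|)\le\int\Phi(|u(z_0+z)|)\,d\nu_0(z)\le\sum_{j=0}^1\int\Phi(Mg_j)\,d\mu_0\lesssim A\|f\|. \]
Tile $\mathbb{R}^d$ by such cubes. By \eqref{gaussian},
\[ \int\Phi(|u|)\,d\nu\lesssim A\|f\|\sum_Q\sup_{z\in Q}e^{-m|z|^2/2}\lesssim A\|f\|. \qedhere \]
\end{proof}

\section{Proof for the exponents}\label{exponentsection}

Implicit constants may now depend on all the exponents, but not on $R$, the measures or the functions.

\begin{proof}[Proof that $s_n(\alpha)\le s_n^{\max}(\alpha)$]
If $s>s_n^{\max}(\alpha)$, the hypothesis of \eqref{local} holds for every $\lambda=R\ge1$ with one constant. Its conclusion gives
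\[ \left|\int\widehat f(\xi)\,\overline{\widehat\nu(\xi,|\xi|^2/R)}\,d\xi\right|=(2\pi)^{n/2}\left|\int e^{i\frac tR\Delta}f\,d\nu\right|\lesssim R^sI_\alpha(\nu)^{1/2}\|f\|_2 \]
whenever $\supp\widehat f\subseteq B_n(0,R)$. The supremum over $f$ is \eqref{decay}.
\end{proof}

The reverse inequality is proved by the standard method. Time is localised by the $TT^*$ argument of Cho, Lee and Vargas \cite{CLV}, and the endpoint $\alpha=n$ is reached by mollifying; compare the continuity in $\alpha$ in \cite{wolff}. The one quoted fact is that for $0<a<d$ and $\nu\in\mathcal{M}(\mathbb{R}^d)$,
\begin{equation}\label{riesz}
I_a(\nu)=c_{a,d}\iint|z-z'|^{-a}\,d\nu(z)\,d\nu(z')
\end{equation}
with $c_{a,d}>0$ \cite[Theorem~3.10]{mattila}. For $a<n$ it follows that $I_a$ is monotone and superadditive, and that lifting a measure from $\mathbb{R}^n$ to a graph in $\mathbb{R}^{n+1}$ increases $I_a$ by at most a constant factor.

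\begin{proof}[Proof that $s_n^{\max}(\alpha)\le s_n(\alpha)$ for $0<\alpha\le n$]
Let $s>s_n(\alpha)$ and $0<a<\alpha$, and put $\sigma=s+(\alpha-a)/2>0$. It is enough to prove \eqref{smax} with exponent $\sigma$. A measure $\mu\in\mathcal{M}(B_n(0,1))$ of mass $\|\mu\|$ has $\|\mu\|/2\le|\widehat\mu|\le\|\mu\|$ on the unit ball, and therefore $\|\mu\|^2\lesssim I_a(\mu)\lesssim I_\alpha(\mu)$.

By monotone convergence, the supremum in \eqref{smax} may be taken over a finite set of times. It is then attained at a Borel function $t(x)$. Split $\mu$ into four parts according to the quadrant containing $e^{it(x)\Delta}f(x)$; on each part the modulus can be moved outside the integral at the cost of a constant. By Cauchy--Schwarz and the monotonicity of $I_a$, it suffices to show for all $\mu\in\mathcal{M}(B_n(0,1))$ that
\[ \int_{B_n(0,R)}|F|^2\lesssim R^{2\sigma}I_a(\mu),\qquad\text{where}\quad F(\xi)=\int e^{-i(\langle x,\xi\rangle+t(x)|\xi|^2)}\,d\mu(x). \]
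Fix a smooth $0\le\psi\le1$, supported in $1/4<|\xi|<1$ and equal to $1$ for $1/3\le|\xi|\le2/3$. Since $|F|\le\|\mu\|$, dyadic summation reduces the problem to
\begin{equation}\label{annulus}
\int\psi(\xi/R)|F(\xi)|^2\,d\xi\lesssim R^{2\sigma}I_a(\mu),\qquad R\ge1.
\end{equation}

Let $\nu$ be the image of $\mu$ under $x\mapsto(x,Rt(x))$, and let $\nu_Q$ be its restrictions to the half-open cubes of a grid of diameter $1$. Then $F=\sum_QF_Q$, where $F_Q(\xi)=\widehat{\nu_Q}(\xi,|\xi|^2/R)$. Take a smooth probability density $\phi$ supported in $B_{n+1}(0,1/4)$, and let $\phi_R=R^{n+1}\phi(R\,\cdot)$. Then $|\widehat{\phi_R}|\ge1/2$ on $B_{n+1}(0,\sqrt2R)$. Applying \eqref{decay} to a translate of $\nu_Q*\phi_R$ gives
\[ \int_{B_n(0,R)}|F_Q|^2\lesssim R^{2s}I_\alpha(\nu_Q*\phi_R)\lesssim R^{2\sigma}I_a(\nu_Q). \]
Expand the square in \eqref{annulus}. By Cauchy--Schwarz and \eqref{riesz}, the pairs with $\dist(Q,Q')<10$ contribute at most a constant times
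\[ R^{2\sigma}\sum_QI_a(\nu_Q)\le R^{2\sigma}I_a(\nu)\lesssim R^{2\sigma}I_a(\mu). \]
Any other pair contributes $\iint k(z-z')\,d\nu_Q(z)\,d\nu_{Q'}(z')$, where
\[ k(x,t)=R^n\int e^{-iR(\langle x,\xi\rangle+t|\xi|^2)}\psi(\xi)\,d\xi \]
is evaluated only at points with $|x|\le2$ and $|t|\ge8$. At these points $|x+2t\xi|\ge|t|/4$ on $\supp\psi$, so $n$ integrations by parts give $|k|\lesssim1$. The total contribution of these pairs is $O(\|\mu\|^2)$, which proves \eqref{annulus}.
\end{proof}

\begin{remark}
For $0<\alpha<n$, the same lifting shows that \eqref{goal} implies \eqref{hyp} with a different constant, for either choice of $\Phi$. Lift $\mu$ to the graph of a time at which the maximum over a finite set is attained, and cut the lift into boundedly many pieces, each supported in a ball of radius $1$. Then apply \eqref{goal} to a translate of each piece and use \eqref{riesz}.
\end{remark}

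\end{document}
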